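\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S^2}
\newcommand{\e}{\varepsilon}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\cD}{\mathcal D}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\one}{\mathbf 1}
\newcommand{\ac}{\alpha_{\rm C}}

\begin{document}
\title{Effective equations, exact lifespan and a second critical curve\\ for Nakao's problem in three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study Nakao's problem in three dimensions, in which a damped wave equation with source $|v|^p$ is coupled to a wave equation with source $|u|^q$.
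For small data of positive mass, we identify the leading-order dynamics up to blow-up for every pair $(p,q)$ on or below the critical curve.
Below the curve, the rescaled solution converges to the solution of an effective problem, and the rescaled lifespan converges to its blow-up time.
The effective problem is parabolic--elliptic if $pq>3$, a wave equation coupled to an ordinary differential equation if $pq<3$, and a Volterra system if $pq=3$.
On the curve, we compute the limit of the normalized logarithm of the lifespan explicitly.
We also prove that all nontrivial compactly supported solutions blow up, whatever their size and sign, if and only if $q\le(3p+2)/p^2$.
For $p>3$ this is a second critical curve, lying strictly below the known one.
\end{abstract}

\section{Introduction}

We consider the Cauchy problem
\begin{equation}\label{eq:N}
\left\{
\begin{aligned}
&\partial_t^2u-\Delta u+\partial_tu=|v|^p,&&t>0,\ x\in\R^3,\\
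&\partial_t^2v-\Delta v=|u|^q,&&t>0,\ x\in\R^3,\\
&(u,\partial_tu,v,\partial_tv)(0)=\e(u_0,u_1,v_0,v_1),
\end{aligned}
\right.
\end{equation}
where $p,q>1$, $\e>0$, and the profiles are real and belong to $C_0^\infty(\R^3)$. We write $T_\e$ for the lifespan. M.~Nakao put this system forward as a test of how diffusion and wave propagation compete when only one component is damped.

For a single equation, the threshold for small solutions is the Fujita exponent in the damped case \cite{Fujita,TY,Zhang}. In the undamped three-dimensional case it is $1+\sqrt2$ \cite{John}, and two further facts are known below this value. First, the normalized lifespan converges as $\e\to0$, by the work of Lindblad \cite{Lindblad} and Zhou \cite{Zhou}. Second, John \cite{John} showed that blow-up needs no assumption on the size or sign of compactly supported data.

For \eqref{eq:N}, blow-up under sign conditions was obtained by Wakasugi \cite{Wakasugi}, Chen and Reissig \cite{CR}, and Kita and Kusaba \cite{KK}. The last two papers also give upper bounds for $T_\e$. Global solutions were constructed by Georgiev and Kita \cite{GK1} and by Chen \cite{Chen1}. Georgiev and Kita \cite{GK2} then found the critical curve. With
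\[
\ac:=\frac{p+1}{pq-1}-\frac{\min\{p,3\}}2,
\]
they proved that small solutions are global if $\ac<0$, and that solutions with $u_0=v_0=0$ and suitable nonnegative $u_1,v_1$ blow up if $\ac\ge0$. In one dimension, Chen \cite{Chen2} determined the order of $T_\e$.

These results do not say which equations govern a small solution until it blows up, or whether the same threshold applies to data of arbitrary sign. We answer both questions. In particular, we obtain the analogues for \eqref{eq:N} of the theorems of Lindblad--Zhou and of John.

\subsection{Notation and main results}

We write $r=|x|$, $\omega=x/r$ and $G(t,x)=(4\pi t)^{-3/2}e^{-r^2/(4t)}$, and we set
\[
\sigma=pq,\quad \alpha=\frac{p+1}{\sigma-1},\quad p_*=\min\{p,3\},\quad \gamma=\frac{3(q-1)}2,\quad c_q=\frac{\|G(1,\cdot)\|_{L^q}^q}{4\pi}.
\]
The Duhamel operators of the damped and undamped wave equations are denoted by $L_D$ and $L_W$. The data will enter only through
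\[
M=\int_{\R^3}(u_0+u_1)\,dx,\qquad g(\omega)=\int_\R|F_0(b,\omega)|^p\,db,
\]
where $F_0$ is the Friedlander radiation field,
\[
4\pi F_0(b,\omega)=\int_{y\cdot\omega=-b}v_1\,dS+\partial_b\int_{y\cdot\omega=-b}v_0\,dS .
\]
The function $g$ is continuous. By the Fourier slice theorem, $g\not\equiv0$ unless $v_0=v_1=0$.

Suppose that $\ac>0$. Define
\[
(\Gamma_u,\Gamma_v)=
\begin{cases}
\Big(\alpha-\dfrac32,\ \dfrac\alpha p-\dfrac12\Big),&\sigma\ge3,\\[3mm]
\Big(\dfrac{q+2}{q(\sigma-1)}-\dfrac{3q-1}{2q},\ \dfrac{2p+1}{p(\sigma-1)}-1\Big),&\sigma<3,
\end{cases}
\]
and $\Gamma=\max\{\Gamma_u,\Gamma_v\}>0$. Let $\mu_u=1$ if $\Gamma_u=\Gamma$ and $\mu_u=0$ otherwise, and define $\mu_v$ in the same way. At the single point $\sigma=3$, $p=1+\sqrt2$, we take $\mu_u=0$ instead. Note that $\mu_v=0$ if $p\ge3$. The time scale is
\[
T=T(\e)=
\begin{cases}
\e^{-1/\Gamma},&\sigma\ne3,\\
\e^{-2p}\,(p|\log\e|)^{-p},&\sigma=3,\ p\le1+\sqrt2,\\
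\e^{-\frac2{p-2}}\Big(\dfrac{|\log\e|}{p-2}\Big)^{-\frac p{3(p-2)}},&\sigma=3,\ p>1+\sqrt2,
\end{cases}
\]
and we put $\Lambda=\frac12\log T$. Each of the following effective problems comes with a domain $\cX$ and a weight $\Theta_*$.

\smallskip\noindent
(P) If $\sigma>3$, let $\cX=(0,\infty)\times\R^3$, $\Theta_*=(\sqrt t+r)^{-p_*}$, and
\[
U=\mu_uMG+\mu_ve^{t\Delta}[g\,r^{-p}]+\int_0^te^{(t-b)\Delta}V(b)^p\,db,\qquad V=(-\Delta)^{-1}U^q .
\]
(H) If $\sigma<3$, let $\cX=\{0<r<t\}$, $\Theta_*=r^{-p}$, $U=V=0$ for $r\ge t$, and
\[
U=\mu_vg\,r^{-p}+\int_r^tV(t',x)^p\,dt',\qquad V=\frac{\mu_uc_qM^q}{(t-r)^\gamma\,r}+L_W[U^q].
\]
(L) If $\sigma=3$, let $\cX=(0,\infty)\times(0,1)\times\Sp\ni(t,\xi,\omega)$, $\Theta_*=1$, and
\[
U=\mu_vg+\int_0^tV(t',\xi)^p\,dt',\qquad V=\frac{\mu_uc_qM^q}{t^\gamma}+\frac1{4\pi}\int_0^\xi\!\!\int_{\Sp}U^q\,d\omega\,d\xi'.
\]
Let $U$ be the minimal nonnegative solution, that is, the increasing limit of the Picard iterates. Put $J=\mu_uMG$ in case (P), and $J=0$ in cases (H) and (L). The blow-up time $\tau_*$ is the supremum of those $\tau$ for which $(U-J)/\Theta_*$ is bounded on $\{t\le\tau\}$.

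\begin{theorem}\label{thm:sub}
Let $\ac>0$, $M>0$ and $(v_0,v_1)\ne(0,0)$. Then $0<\tau_*<\infty$ and
\[
\lim_{\e\to0}\frac{T_\e}{T(\e)}=\tau_* .
\]
Moreover, in cases {\rm(P)}, {\rm(H)} and {\rm(L)} respectively, the functions
\[
T^\alpha u(Tt,\sqrt Tx),\qquad T^{\frac{2p+1}{\sigma-1}}u(Tt,Tx),\qquad T^{\frac12}\Lambda^{\frac p2}r^pu(Tt,r\omega)\big|_{r=T^{(1+\xi)/2}}
\]
converge to $U$ locally uniformly in $\cX\cap\{t<\tau_*\}$.
\end{theorem}

On the critical curve the effective problem is an ordinary differential equation in $\log t$, and the limit is explicit.

\begin{theorem}\label{thm:crit}
Let $\ac=0$, $M>0$ and $(v_0,v_1)\ne(0,0)$. Then, as $\e\to0$,
\begin{align*}
\e^{p(pq-1)}\log T_\e&\to(4\pi)^p\int_0^\infty\big\|e^{\Delta}[(g+\zeta)r^{-p}]\big\|_{L^q}^{-pq}\,d\zeta&&(1<p<3),\\
\e^{4/3}\log T_\e&\to M^{-4/3}\Big(\frac7{6\pi c_q^3}\Big)^{1/2}\int_1^\infty\frac{d\zeta}{\sqrt{\zeta^{14/3}-1}}&&(p=3),\\
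\e^{pq-1}\log T_\e&\to\frac{M^{1-pq}}{(pq-1)\,\|(-\Delta)^{-1}G(1,\cdot)^q\|_{L^p}^p}&&(3<p<5).
\end{align*}
\end{theorem}

The last result has no sign or smallness hypothesis.

\begin{theorem}\label{thm:john}
Let $p,q>1$ and $\e=1$.

{\rm(i)} If $q\le(3p+2)/p^2$, then every solution with nontrivial data in $C_0^\infty(\R^3)$ blows up in finite time.

{\rm(ii)} If $q>(3p+2)/p^2$, then there are arbitrarily small nontrivial data in $C_0^\infty(\R^3)$ whose solution is global.
\end{theorem}

\begin{remark}\rm
The curve in Theorem \ref{thm:john} is $\alpha=p/2$. It coincides with $\ac=0$ for $p\le3$ and lies strictly below it for $p>3$. Hence the sign condition in \cite{GK2} can be removed exactly when $\alpha\ge p/2$.

The line $pq=3$ separates two mechanisms. Above it, the wave operator acts as $-\Delta$ on the blow-up scale. Below it, the damped wave operator acts as $\partial_t$. We do not evaluate $\tau_*$ in Theorem \ref{thm:sub}, and we do not treat the lifespan when $M\le0$.
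\end{remark}

\begin{remark}\rm
The index $\Gamma_u$ for $\sigma\ge3$ occurs in \cite{Wakasugi}, and $\Gamma_v$ for $\sigma<3$ occurs in \cite{CR}. The index $\Gamma_u$ for $\sigma<3$ is the counterpart of a one-dimensional index in \cite{Chen2}. The weight $\sqrt t+r$, and the effect of the free wave on the parabolic region, come from \cite{GK1,GK2}.

The main difficulty in Theorem \ref{thm:sub} is to exclude that $u$ outlives the blow-up of $U$, which is a question of complete blow-up in the sense of \cite{BC}. We settle it by combining convexity in the data (compare \cite{BP}) with a comparison of translated solutions (compare \cite{CF}). Our iterations on shrinking regions are in the spirit of \cite{John,AKT}.
\end{remark}

Section \ref{sec:pre} recalls the representation formulas, and Section \ref{sec:lin} contains the linear estimates. Theorems \ref{thm:sub} and \ref{thm:crit} are proved together in Section \ref{sec:life}. Theorem \ref{thm:john} is proved in Section \ref{sec:john}.

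\section{Preliminaries}\label{sec:pre}

For $|y|<s$ put $\zeta=\sqrt{s^2-|y|^2}$ and $K(s,y)=e^{-s/2}I_1(\zeta/2)/(8\pi\zeta)$, where $I_1$ is the modified Bessel function. Put $K=0$ elsewhere. Then (see \cite{Nishihara,GK1})
\begin{align*}
L_W[F](t,x)&=\int\frac{F(t-|x-y|,y)}{4\pi|x-y|}\,dy,\\
L_D[F](t,x)&=\int e^{-|x-y|/2}\,\frac{F(t-|x-y|,y)}{4\pi|x-y|}\,dy+\iint K(t-t',x-y)F(t',y)\,dy\,dt'.
\end{align*}
We call the two terms of $L_D$ its wave part and its regular part. All the kernels are nonnegative.

Let $u^0,v^0$ be the solutions of the linear equations with $\e=1$. By a solution we mean a continuous solution of
\[
u=\e u^0+z,\quad z=L_D[|v|^p],\qquad v=\e v^0+w,\quad w=L_W[|u|^q].
\]
The contraction principle gives a unique maximal solution, which continues as long as it stays bounded. Note that $z,w\ge0$.

Let the data be supported in $\{r\le R\}$. We move the initial time to $R+1$, which does not affect any statement, and write
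\[
a=t-r,\qquad \rho=\sqrt t+r,\qquad \Omega=\{a\ge1\}.
\]
The solution vanishes outside $\Omega$. All sources and weights in the original variables are cut off to $\Omega$, where $\rho\simeq\sqrt a+r$. The values of $L_W[F]$ and $L_D[F]$ at $(t,x)$ depend only on $F(t',y)$ with $t'\le t$ and $t'-|y|\le a$.

We have $I_1(\zeta)=(2\pi\zeta)^{-1/2}e^\zeta(1+O(\zeta^{-1}))$, and this expansion may be differentiated. Since $s-\zeta=|y|^2/(s+\zeta)$, it gives the standard bounds
\begin{gather}
K(s,y)\lesssim(1+s)^{-3/2}e^{-c|y|^2/(1+s)},\qquad |K-G|(s,y)\lesssim(\sqrt s+|y|)^{-4}\quad(s\ge1),\label{eq:K}\\
|u^0|\lesssim t^{-3/2}e^{-cr^2/t}\lesssim\rho^{-3},\qquad |u^0-MG|\lesssim\rho^{-4}\quad\text{on }\Omega .\label{eq:u0}
\end{gather}
By Huygens' principle, $v^0$ is supported in the shell $\{1\le a\le a_0\}$, where $a_0=2R+1$. Moreover \cite[Section 6.2]{Hormander},
\begin{equation}\label{eq:v0}
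|v^0|\lesssim\rho^{-1},\qquad r\,v^0(r+b,r\omega)\to F_0(b-R-1,\omega)\quad\text{uniformly as }r\to\infty .
\end{equation}

Finally, let $B$ be a closed ball of radius $L\ge1$ and $x\in B$. For $l\le L$ and $s\le L^2$,
\begin{equation}\label{eq:low}
L_W[\one_{[t-l,t]\times B}](t,x)\gtrsim l^2,\qquad L_D[\one_{[t-s,t]\times B}](t,x)\gtrsim\min\{s,s^2\}.
\end{equation}
Indeed, $|B\cap B(x,l)|\gtrsim l^3$. In the second inequality we use the wave part for bounded $s$. For large $s$ we use that $K\gtrsim s^{-3/2}$ on $[s/4,s]\times B(0,3\sqrt s)$, by \eqref{eq:K}.

\section{Linear estimates}\label{sec:lin}

The first lemma is a variant of an estimate in \cite{GK2}. The second is an endpoint form of \cite[Theorem 1.1]{GK1}.

\begin{lemma}\label{lem:W}
For $F\ge0$, let $F^\sharp(\lambda)$ be the supremum of $F(t',y)$ over $|y|=\lambda$ and $a/2\le t'\le t$. Then
\begin{equation}\label{eq:W}
L_W[F](t,x)\lesssim\rho^{-1}\int_0^t(\sqrt a+\lambda)^2F^\sharp(\lambda)\,d\lambda .
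\end{equation}
In particular, $L_W[\rho^{-k}]\lesssim\rho^{-1}\int_0^t(\sqrt a+\lambda)^{2-k}d\lambda$ for $k>0$. Also, $L_W[\one_{\{a\le A\}}]\lesssim At$.
\end{lemma}

\begin{proof}
The source time $t'=t-|x-y|$ satisfies $|t'-a|\le|y|$. On $\Omega$ it also satisfies $t'\ge|y|$, so $t'\ge a/2$. The mean of $|x-y|^{-1}$ over $|y|=\lambda$ is $1/\max\{\lambda,r\}$, and
\[
\frac{\lambda^2}{\max\{\lambda,r\}}\le\frac{(\sqrt a+\lambda)^2}{\sqrt a+r}.
\]
This proves \eqref{eq:W}. For radial $F$ we have $L_W[F]=\frac1{2r}\iint\lambda F\,d\lambda\,dt'$, over the region $t'-\lambda\le a\le t'+\lambda\le t+r$. This gives the last bound.
\end{proof}

\begin{lemma}\label{lem:D}
Let $k_m(a,b)$ equal $1$ if $0<m<3$, $\log(2+a/b)$ if $m=3$, and $b^{(3-m)/2}$ if $m>3$. Then, for $\chi\ge0$,
\begin{equation}\label{eq:D}
L_D[\rho^{-m}\chi(a)](t,x)\lesssim\rho^{-\min\{m,3\}}\int_1^a\chi(b)k_m(a,b)\,db .
\end{equation}
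The wave part is bounded by $C\rho^{-m}\int_1^ae^{-(a-b)/10}\chi(b)\,db$.
\end{lemma}

\begin{proof}
Write the source point as $(b+|y|,y)$, and put $d=a-b$ and $s=t-b-|y|$.

In the wave part, the weight at the source is at most $C\rho^{-m}(1+s)^m$. By the radial formula, this part is bounded by
\[
C\rho^{-m}\int_1^a\chi(b)\int_{d/2}^{d/2+r}\frac{r+d-s}{r}\,(1+s)^me^{-s/2}\,ds\,db .
\]
The inner integral is $O(e^{-d/10})$.

In the regular part we have $|s-d|\le|x-y|\le s$. Hence $0\le d\le2s$ and $s\le d+|x-y|$. With $\ell=\sqrt{1+d}$, \eqref{eq:K} gives
\begin{equation}\label{eq:Kl}
K(s,x-y)\lesssim\ell^{-3}e^{-c|x-y|/\ell}.
\end{equation}
We integrate this against $(\sqrt b+|y|)^{-m}$, noting that $\rho\simeq\sqrt b+\ell+r$. Fix a small $c_1>0$. The set $\sqrt b+|y|\ge c_1\rho$ contributes $O(\rho^{-m})$. On its complement $\ell+|x-y|\gtrsim\rho$, so the kernel is $O(\ell\rho^{-4})$. The integral of $(\sqrt b+|y|)^{-m}$ over that complement is bounded by a multiple of $\rho^{3-m}$, $\log(2+\rho/\sqrt b)$ or $b^{(3-m)/2}$ in the three cases. Since $\ell\lesssim\rho$, we have
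\[
(\ell/\rho)\log(2+\rho/\sqrt b)\lesssim\log(2+\ell/\sqrt b)\lesssim\log(2+a/b),
\]
and \eqref{eq:D} follows.
\end{proof}

\begin{lemma}\label{lem:lim}
{\rm(a)} Fix $\eta>0$. Let $|F|\le\rho^{-p}\chi(a)$, and let $(t,x)$ be such that $\chi(b)=0$ for $b>a-\eta t$. Then, uniformly as $t\to\infty$,
\[
L_D[F](t,x)=\int_1^a\!\!\int G(a-b,x-y)F(b+|y|,y)\,dy\,db+o(1)\,\rho^{-p_*}\!\int_1^a\chi(b)k_p(a,b)\,db .
\]
{\rm(b)} Let $k>3$ and $0\le F\lesssim\rho^{-k}$, where $F$ may vary as $a\to\infty$. Suppose that $a^{k/2}F(t',\sqrt a\,y)\to\Phi(y)$, locally uniformly in $y$ and uniformly for $|t'-a|\le a^{3/4}$. Put $V=(-\Delta)^{-1}\Phi$. Then, uniformly in $x$,
\[
a^{k/2-1}L_W[F](a+r,x)=V(x/\sqrt a)+o\big((1+r/\sqrt a)^{-1}\big).
\]
Moreover, $4\pi|y|V(y)\to\int\Phi$ as $|y|\to\infty$.
\end{lemma}

\begin{proof}
(a) The wave part is exponentially small by Lemma \ref{lem:D}. In the regular part, $\ell\simeq\sqrt t$. For $|x-y|\lesssim\sqrt t$ we have $s=a-b+O(\sqrt t)$, so \eqref{eq:K} gives $K(s,x-y)-G(a-b,x-y)=o(\ell^{-3})$. Both kernels obey \eqref{eq:Kl}. Their difference is therefore $o(1)\ell^{-3}e^{-c|x-y|/(2\ell)}$, and the preceding proof applies.

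(b) By \eqref{eq:W}, the sources in $|y|\ge A\sqrt a$ contribute $O(A^{3-k}(1+r/\sqrt a)^{-1})$, and the same holds for $V$. For the other sources $|t'-a|\le A\sqrt a$, so the hypothesis applies. Now let $A\to\infty$. The last assertion follows from $\Phi\lesssim(1+|y|)^{-k}$.
\end{proof}

Put $z^0=L_D[|v^0|^p]$. If $p<3$, then Lemma \ref{lem:lim}(a) and \eqref{eq:v0} give
\begin{equation}\label{eq:z0}
z^0(t,x)=e^{a\Delta}[g\,r^{-p}](x)+o(\rho^{-p})\qquad(t\to\infty,\ a\ge\eta t).
\end{equation}

\section{Lifespan for Nakao's problem}\label{sec:life}

In this section $\ac\ge0$, $M>0$ and $g\not\equiv0$.

\subsection{Reduction to one equation}

We call $\ac=0$ case (C). In this case we set
\[
(\theta,\mu_u,\mu_v)=\begin{cases}(\e^p,0,1),&p<3,\\(\e,1,0),&p\ge3,\end{cases}\qquad
n=\begin{cases}2,&p=3,\\1,&p\ne3,\end{cases}\qquad \delta=\theta^{(\sigma-1)/n},
\]
together with $\cX=(0,\infty)\times\R^3$, $\Theta_*=(1+r)^{-p_*}$ and $J=\mu_uMG(1,\cdot)$.

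In each case a chart maps part of $\Omega$ to $\cX$, and a function $Y$ on $\cX$ has a lift $Y^\e$. The lift is zero outside the domain of the chart.
\[
\begin{array}{c|c|c|c}
&\text{chart}&Y^\e&\theta\\ \hline
\rm(P)&(t/T,\ x/\sqrt T)&T^{-\alpha}Y&T^{p_*/2-\alpha}\\
\rm(H)&(t/T,\ x/T)&\theta T^{-p}Y&T^{p-(2p+1)/(\sigma-1)}\\
\rm(L)&(t/T,\ \Lambda^{-1}\log r-1,\ \omega)&\theta r^{-p}Y&T^{-1/2}\Lambda^{-p/2}\\
\rm(C)&(\delta\log t,\ x/\sqrt t)&\theta t^{-p_*/2}Y&\text{as above}
\end{array}
\]
The first coordinate is the \emph{rescaled time}. Let $\Omega(\tau)=\Omega\cap\{t\le\widehat T\}$ be the set where it is at most $\tau$. Thus $\widehat T=\tau T$, or $\widehat T=e^{\tau/\delta}$ in case (C). Put
\[
\Theta=\theta\rho^{-p_*}.
\]
Over compact subsets of $\cX$ we have $\Theta=(1+o(1))\Theta_*^\e$ and, by \eqref{eq:u0}, $\e u^0=J^\e+o(\Theta)$.

Problems (P), (H) and (L) all have the form
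\begin{equation}\label{eq:eff}
U=f+\cD[V^p],\qquad V=h+\cW[U^q],
\end{equation}
with positive linear operators $\cD$ and $\cW$. Put $Z=U-J$, $f_0=f-J$ and $\cT Y=\cD[(h+\cW[(J+Y)^q])^p]$. Then
\begin{equation}\label{eq:Z}
Z=f_0+\cT Z .
\end{equation}

In case (C) we define $f_0$ and $\cT$ directly. For $Y=Y(s,x)\ge0$, let
\[
V_s=(-\Delta)^{-1}(J+Y(s,\cdot))^q,\qquad N(s)=\frac1{4\pi}\int(J+Y(s,x))^q\,dx .
\]
Put $f_0=e^\Delta[g\,r^{-p}]$ if $p<3$, and $f_0=0$ if $p\ge3$. Put
\[
\cT Y(s,x)=
\begin{cases}
e^\Delta[r^{-p}](x)\int_0^sN(s')^p\,ds',&p<3,\\[1mm]
2\pi G(1,x)\int_0^s(s-s')N(s')^3\,ds',&p=3,\\[1mm]
G(1,x)\int_0^s\|V_{s'}\|_{L^p}^p\,ds',&p>3.
\end{cases}
\]
For $p<3$, the solution of \eqref{eq:Z} is $Z=e^\Delta[(g+\zeta(s))r^{-p}]$, where $\zeta'=(4\pi)^{-p}\|Z\|_{L^q}^{\sigma}$ and $\zeta(0)=0$. For $p\ge3$ we have $J+Z=m(s)G(1,\cdot)$ with $m(0)=M$, where
\[
m''=2\pi c_q^3m^{11/3},\quad m'(0)=0\quad(p=3),\qquad m'=\|(-\Delta)^{-1}G(1,\cdot)^q\|_{L^p}^p\,m^\sigma\quad(p>3).
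\]
The blow-up times $\tau_*$ of these equations are the three constants in Theorem \ref{thm:crit}. So in all four cases we must show that the rescaled lifespan tends to $\tau_*$.

Define
\[
\cN[F]=\big(L_D[(L_W[|F|^q])^p]\big)^{1/\sigma}.
\]
At each point this is a mixed Lebesgue seminorm of $F$. It is therefore monotone in $|F|$ and satisfies the triangle inequality.

\begin{proposition}\label{prop:red}
Fix $\tau>0$. The following hold on $\Omega(\tau)$ as $\e\to0$.

{\rm(i)} We have $\e^pz^0+\cN[\Theta]^\sigma+\cN[\e\rho^{-3}]^\sigma\lesssim\Theta$ and $\cN[\e\rho^{-4}]^\sigma=o(\Theta)$. If $\mu_v=0$, then $\e^pz^0=o(\Theta)$. If $\mu_u=0$, then $\cN[\e\rho^{-3}]^\sigma=o(\Theta)$.

{\rm(ii)} For each $\kappa>0$ there is a compact set $\mathcal K\subset\cX$, with rescaled time at most $\tau$, such that $\cN[\Theta\one_E]^\sigma\le\kappa\Theta$ for small $\e$. Here $E$ is the set of points that the chart does not map into $\mathcal K$.

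{\rm(iii)} If $0\le Y\in C_c(\cX)$, then uniformly over compact subsets of $\cX$,
\[
\e^pz^0=f_0^\e+o(\Theta),\qquad \cN[\e MG+Y^\e]^\sigma=(\cT Y)^\e+o(\Theta).
\]

{\rm(iv)} As long as the solution exists, $z=\e^pz^0+\cN[u]^\sigma+o(\Theta)$ uniformly.
\end{proposition}

\begin{proof}
(i) Let $\varphi_k(b)=\int_0^{\widehat T}(\sqrt b+\lambda)^{2-kq}d\lambda$. Up to constants, $\varphi_k(b)$ is bounded by $b^{(3-kq)/2}$ if $kq>3$, by $\log\widehat T$ if $kq=3$, and by $\widehat T^{3-kq}$ if $kq<3$. Lemmas \ref{lem:W} and \ref{lem:D} give
\[
\cN[\rho^{-k}]^\sigma\lesssim A_k\rho^{-p_*},\qquad A_k=\int_1^{\widehat T}\varphi_k(b)^pk_p(\widehat T,b)\,db .
\]
In cases (P), (H), (L) and (C) respectively, $A_{p_*}$ is bounded by a multiple of
\[
T^{(\sigma-1)(\alpha-p_*/2)},\qquad T^{1+p(3-\sigma)},\qquad T\Lambda^p,\qquad\delta^{-n}.
\]
Each of these equals $\theta^{1-\sigma}$, so $\cN[\Theta]^\sigma\lesssim\Theta$. Lemma \ref{lem:D} also gives $z^0\lesssim k_p(\widehat T,1)\rho^{-p_*}$.

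If $p\ge3$, then $\theta=\e$ and $\e^pk_p(\widehat T,1)=o(\theta)$.

If $p<3$, then $A_3\lesssim\widehat T^{1-p\gamma}$, $\log\widehat T$ or $1$, according as $p\gamma<1$, $p\gamma=1$ or $p\gamma>1$. The last alternative holds in case (C). In the other cases, the definition of $T$ gives
\begin{equation}\label{eq:mu}
\e^p/\theta\to\mu_v,\qquad \e^\sigma T^{1-p\gamma}/\theta\to\mu_u .
\end{equation}
Since $\e^p\lesssim\theta$, we have $\e^\sigma\log T=o(\theta)$. In particular, $\mu_u=1$ forces $p\gamma<1$.

This proves the claims about $z^0$ and $\rho^{-3}$. If $\mu_u=1$, then $A_3\to\infty$, and the extra factor $b^{-\sigma/2}$ in the integrand of $A_4$ gives $\e^\sigma A_4=o(\theta)$. If $\mu_u=0$, we use $\rho^{-4}\le\rho^{-3}$.

(ii) For small $\eta$, it suffices to consider the following sets $E$:
\[
\begin{array}{ll}
\rm(P)&\{t\le\eta T\}\cup\{r\ge\sqrt T/\eta\},\\
\rm(H)&\{r\le\eta T\}\cup\{a\le\eta^4T,\ r\ge\eta T\},\\
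\rm(L)&\{t\le\eta T\}\cup\{r\le T^{(1+\eta)/2}\}\cup\{r\ge T^{1-\eta/2}\},\\
\rm(C)&\{\delta\log t\le\eta\}\cup\{r\ge\sqrt t/\eta\}.
\end{array}
\]
By \eqref{eq:W}, restricting the source to one of the sets defined by $r$ improves the above bound for $L_W[\rho^{-p_*q}]$ by a factor $O(\eta^c)$. In case (L) there is also a term $\rho^{-1}\log(2+T/a)$. The second set in (H) gives the factor $O(\eta^{4-\sigma})$, by the last bound of Lemma \ref{lem:W}. The sets defined by $t$ are seen only from points with $a\le2\eta T$, or with $\delta\log(a/2)\le\eta$ in case (C). Lemma \ref{lem:D} now yields $\cN[\Theta\one_E]^\sigma\le(C\eta^c+o(1))\Theta$.

(iii) The first formula follows from (i), \eqref{eq:z0} and \eqref{eq:mu}. For the second, (i) allows us to delete $\e MG$ when $\mu_u=0$. Let $w_\e=L_W[(\mu_u\e MG+Y^\e)^q]$. Then
\[
w_\e\lesssim\rho^{-1}\big(\theta^q\varphi_{p_*}(a)+\mu_u\e^q\varphi_3(a)\big).
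\]

In cases (P), (H) and (L), Lemma \ref{lem:D} shows that the retarded times $b\le\eta T$ and $b\ge a-\eta T$ contribute $O(\eta^c)\Theta$ to $L_D[w_\e^p]$. In the remaining range we use Lemma \ref{lem:lim}(a). By the displayed bound, it is then enough to find the limit of $w_\e(b+|y|,y)$ for $b\simeq T$ and $|y-x|\lesssim\sqrt T$.

In case (P), Lemma \ref{lem:lim}(b) gives $T^{\alpha q-1}w_\e(Tt,\sqrt Tx)\to(-\Delta)^{-1}(J+Y)^q$. The claim follows by scaling the heat kernel.

In cases (H) and (L) we have $r/\sqrt T\to\infty$. Hence $G(a-b,\cdot)$ acts as an approximate identity, and the integral over $b$ becomes $\cD$. On the support of $Y^\e$, the function $G$ is smaller than any power of $T$, so we may treat the two sources separately. By Lemma \ref{lem:lim}(b),
\[
L_W[G^q](b+|y|,y)=(c_q+o(1))\,b^{-\gamma}|y|^{-1},
\]
which produces $h$ by \eqref{eq:mu}. In case (H), the other source produces $\cW[Y^q]$ exactly, by scaling.

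In case (L), write the source point as $y'=T^{(1+\xi')/2}\omega'$. Then $(Y^\e)^qdy'=\theta^q\Lambda Y^q\,d\xi'd\omega'$, and the retardation $|y-y'|$ is $o(T)$. The ratio $|y|/|y-y'|$ tends to $1$ if $\xi'<\xi$ and to $0$ if $\xi'>\xi$. Its mean in $\omega'$ is at most $1$. Hence $|y|L_W[(Y^\e)^q]/(\theta^q\Lambda)\to\cW[Y^q]$, as required.

In case (C), the range $\delta\log b\le\eta$ contributes $O(\eta)\Theta$. The range $b\ge t/\log t$ contributes $O(\theta^\sigma(\log\log t)^2\rho^{-p_*})=o(\Theta)$. In between, put $s'=\delta\log b$. Lemma \ref{lem:lim}(b) gives
\[
w_\e(b+|y|,y)=\theta^qb^{1-p_*q/2}\Big\{V_{s'}(y/\sqrt b)+o\big((1+|y|/\sqrt b)^{-1}\big)\Big\},
\]
and $|y|V_{s'}(y)\to N(s')$ as $|y|\to\infty$. Now use $\ac=0$ and $b/t\to0$. The $y$-integral in Lemma \ref{lem:lim}(a) equals $\theta^\sigma t^{-p_*/2}b^{-1}$ times
\[
\begin{cases}
N(s')^p\,e^\Delta[r^{-p}](x/\sqrt t)+o(1),&p<3,\\
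2\pi N(s')^3\,G(1,x/\sqrt t)\log(t/b)+o(\log t),&p=3,\\
\|V_{s'}\|_{L^p}^p\,G(1,x/\sqrt t)+o(1),&p>3.
\end{cases}
\]
The main contributions come from $|y|\simeq\sqrt t$, from $\sqrt b\ll|y|\ll\sqrt t$, and from $|y|\simeq\sqrt b$, respectively. Since $db/b=ds'/\delta$ and $\theta^{\sigma-1}=\delta^n$, integration in $b$ gives $(\cT Y)^\e$.

(iv) The solution in the shell $\{a\le a_0\}$ depends only on its values in that shell. As long as $\rho w\le\e$ there, Lemmas \ref{lem:D} and \ref{lem:W} give, in the shell,
\[
z\lesssim\e^p\rho^{-p_*},\qquad\rho w\lesssim\e^q+\e^\sigma\varphi_{p_*}(1).
\]
If $\sigma>3$, then $\varphi_{p_*}(1)\lesssim1$. If $\sigma\le3$, then $\theta^{\sigma-1}T\varphi_{p_*}(1)^p\lesssim1$ and $\e^p\lesssim\theta$, so $\e^{\sigma-1}\varphi_{p_*}(1)\lesssim T^{-1/p}$. By continuity, $\rho w=o(\e)$ in the shell. Consequently
\[
|v|^p=\e^p|v^0|^p+w^p+o(\e^p)\rho^{-p}\one_{\{a\le a_0\}},
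\]
and we apply $L_D$.
\end{proof}

\subsection{The effective problems}

Let $U[f,h]$ be the minimal solution of \eqref{eq:eff} for general nonnegative data. Define $\cN_*$ from $\cD,\cW$ as $\cN$ was defined from $L_D,L_W$. The proofs of Lemmas \ref{lem:W} and \ref{lem:D} apply to $\cW$ and $\cD$, with the $b$-integral starting from $0$. In case (P) one replaces $a$ by $t$, and in case (H) one replaces $\rho$ by $r$. Hence Proposition \ref{prop:red}(i) and (ii) hold for $\cN_*$ and $\Theta_*$; in case (L) this is immediate. In case (P) with $\mu_u=1$ we have $\alpha>3/2$, and they also hold with the source $\Theta_*$ replaced by $(\sqrt t+r)^{-3}$.

For $\beta>0$, let $Z_\beta$ be the minimal solution of $Z=f_0+\beta\cT Z$. Let $\tau(\beta)$ be its blow-up time, so that $\tau(1)=\tau_*$.

\begin{lemma}\label{lem:eff}
{\rm(a)} $U[f,h]$ is nondecreasing and convex in $(f,h)$. The function $\log U[\vartheta f,\vartheta h]$ is convex in $\log\vartheta$.

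{\rm(b)} For each $\tau$ there is $\kappa_0>0$ with the following property. If $F=2^p(f'+\cD[h'^p])$ satisfies $\cN_*[F]^\sigma\le\kappa_0\Theta_*$ for $t\le\tau$, then $U[f',h']\le F+\Theta_*$ for $t\le\tau$.

{\rm(c)} We have $\tau_*>0$ and $\tau(\beta)\to\tau_*$ as $\beta\to1$. The blow-up time for the data $(\vartheta f,\vartheta h)$ also tends to $\tau_*$ as $\vartheta\to1$.

{\rm(d)} $Z_\beta$ is continuous before $\tau(\beta)$. Before $\tau_*$, we have $Z_\beta\downarrow Z_1$ as $\beta\downarrow1$.
\end{lemma}

\begin{proof}
(a) These properties pass from each Picard iterate to the next. For the last one, use H\"older's inequality.

(b) Put $\bar U=F+\kappa\Theta_*$. Then
\[
f'+\cD[(h'+\cW[\bar U^q])^p]\le F+2^{p+\sigma}(\kappa_0+C\kappa^\sigma)\Theta_*\le\bar U,
\]
if we choose first $\kappa$ and then $\kappa_0$ small.

(c) In case (C), $\tau(\beta)=\beta^{-1/n}\tau_*$. In the other cases, the factor $\beta$ is equivalent to replacing $(f,h)$ by $(cf,c^qh)$ with $c^{\sigma-1}=\beta$. The equations are invariant under
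\[
U\mapsto s^\alpha U(st,\sqrt sx),\qquad s^{\frac{2p+1}{\sigma-1}}U(st,sx),\qquad s^{1/2}U(st,\xi,\omega),
\]
in cases (P), (H) and (L) respectively. This scaling divides the blow-up time by $s$. It multiplies each term present in the data by a positive power of $s$, because $\Gamma>0$. The continuity statements now follow from monotonicity. Positivity of $\tau_*$ follows from (b) and scaling.

(d) Continuity follows from the integral equations by dominated convergence. In case (H), note first that $U$ is continuous in $t$ for each $x$. Then $V$ is continuous in $\cX$ by the formula for $L_W$, and so is $U$. The convergence holds because $\log Z_\beta$ is convex in $\log\beta$, as in (a).
\end{proof}

\subsection{Lower bound for the lifespan}\label{sec:lower}

Let $\tau<\tau_*$, and choose $\beta>1$ with $\tau<\tau'<\tau(\beta)$. Let $\psi\in C_c(\cX)$ satisfy $0\le\psi\le1$, be supported in rescaled times less than $\tau'$, and equal $1$ on a compact set $\mathcal K$ to be chosen. Let $\psi_\e$ be its composition with the chart. Put
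\[
Q=\e^pz^0+\beta\cN[\e MG+(\psi Z_\beta)^\e]^\sigma .
\]
By Proposition \ref{prop:red}(i), $Q\le C_1\Theta$ for small $\e$, with $C_1$ independent of $\psi$. By (iii), $Q\le Z_\beta^\e+o(\Theta)$ on the support of $\psi_\e$. Hence
\[
Q\le(\psi Z_\beta)^\e+C_1(1-\psi_\e)\Theta+o(\Theta).
\]
Define the continuous positive function
\[
\bar z=(\psi Z_\beta)^\e+C_1(1-\psi_\e)\Theta+\kappa\Theta .
\]
Suppose that $z\le\bar z$ in $\Omega(\tau)$ up to some time. Then $|u|\le\e MG+C\e\rho^{-4}+\bar z$. We use (iv), the triangle inequality for $\cN$, and $(A+B)^\sigma\le\beta A^\sigma+C_\beta B^\sigma$. Up to the same time, they give
\[
z\le Q+C_\beta'\big(\kappa^\sigma\Theta+C_1^\sigma\cN[(1-\psi_\e)\Theta]^\sigma\big)+o(\Theta).
\]
Choose $\kappa$ with $C'_\beta\kappa^\sigma\le\kappa/4$. Then choose $\mathcal K$ by (ii), so that the next term is at most $\kappa\Theta/4$. For small $\e$ we obtain $z\le\bar z-\kappa\Theta/4$.

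Since $z=0$ initially, continuity shows that $z\le\bar z$ persists. Thus $u$ and $v$ remain bounded, and the solution exists in $\Omega(\tau)$. It follows that the lower limit of the rescaled lifespan is at least $\tau_*$.

We may take $\kappa$ arbitrarily small, $\mathcal K$ arbitrarily large and $\beta$ close to $1$. So Lemma \ref{lem:eff}(d) and Dini's theorem also give
\begin{equation}\label{eq:up}
z\le Z_1^\e+o(\Theta)\quad\text{over compact subsets of }\cX\text{ before }\tau_* .
\end{equation}

\subsection{Upper bound for the lifespan}

The next lemma holds for all $p,q>1$ and all data.

\begin{lemma}\label{lem:crit}
Let $1\le L\le S\le L^2$, and let $B$ be a closed ball of radius $L$. Suppose that the solution exists up to time $t_1+4S$. Suppose also that $v^0=0$, $u\ge A>0$ and $\e u^0\ge-A$ on $[t_1,t_1+4S]\times B$. Then
\[
A^{\sigma-1}L^{2p}S\le K_0,
\]
where $K_0$ depends only on $p$ and $q$.
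\end{lemma}

\begin{proof}
Let $l_j=2^{-j}L$ and $s_j=2^{-j}S$ for $j\ge0$, so that $\sum(l_j+s_j)\le4S$. Suppose that $u\ge A_j\ge A$ on $B$ from some time on. By \eqref{eq:low}, $v=w\gtrsim A_j^ql_j^2$ on $B$ after a delay $l_j$. After a further delay $s_j$,
\[
z\ge cA_j^\sigma L^{2p}S\,4^{-j(p+1)}.
\]
Take $A_j=4^{j\alpha}A$. If $cA^{\sigma-1}L^{2p}S\ge2\cdot4^\alpha$, the right side is at least $2A_{j+1}$, and so $u\ge A_{j+1}$. Then $u$ is infinite at time $t_1+4S$, which is impossible.
\end{proof}

Take any sequence $\e\to0$ along which the rescaled lifespan tends to some $\bar\tau\le\infty$. We must show that $\bar\tau<\infty$ and $\bar\tau\le\tau_*$.

Before time $\bar\tau$, let $z_*$ be the lower limit of the rescaled $z$, taken as $\e\to0$ and the point varies simultaneously. It is lower semicontinuous. Let $Y\in C_c(\cX)$ be supported before $\bar\tau$, with $0\le Y\le z_*$. Then $Y^\e\le z+o(\Theta)$. By \eqref{eq:u0} and Proposition \ref{prop:red}(i),
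\[
\cN[u]\ge\cN[\e MG+Y^\e]-o(\Theta^{1/\sigma}).
\]
Parts (iii) and (iv) now give $z_*\ge f_0+\cT Y$. Letting $Y\uparrow z_*$, we find that $z_*$ is a supersolution of \eqref{eq:Z}. Therefore
\begin{equation}\label{eq:fatou}
z_*\ge Z_1\quad\text{before }\bar\tau .
\end{equation}
Together with \eqref{eq:up}, this proves the convergence of $u$ asserted in Theorem \ref{thm:sub}.

\medskip\noindent\textbf{Cases (P) and (H).}
Consider a cylinder $[t_1,t_1+4S]\times B\subset\cX\cap\{t<\bar\tau\}$, where $B$ has radius $L$. Assume $S\le L^2$ in case (P), and $L\le S$ in case (H). In the original variables, Lemma \ref{lem:crit} applies for small $\e$, since $\e u^0\ge-o(\Theta)$ there. By \eqref{eq:fatou},
\begin{equation}\label{eq:cyl}
\inf_{[t_1,t_1+4S]\times B}U\lesssim(L^{2p}S)^{-1/(\sigma-1)}.
\end{equation}

This gives $\bar\tau<\infty$. Indeed, in case (P) we have, on $\{r\le\sqrt t\}$, either $U\gtrsim t^{-3/2}$ with $\alpha>3/2$, or $U\gtrsim t^{-p/2}$ with $\alpha>p/2$. In case (H), $U\ge f+\cD[h^p]\gtrsim t^{-p}$ on suitable cylinders of size $\simeq t\gg1$, while $(2p+1)/(\sigma-1)>p$.

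Fix $\tau<\bar\tau$ and $\vartheta\in(0,1)$. We show that the solution with data $(\vartheta^2f,\vartheta^2h)$ does not blow up before $\tau$. By Lemma \ref{lem:eff}(c), this implies $\bar\tau\le\tau_*$.

Extend the data by zero. In case (H), let $\mathcal G$ be the set of space-time translations of length at most $\eta$. In case (P), let $\mathcal G$ consist of the maps
\[
U\mapsto s^{\alpha}U(st+t',\sqrt s\,Ox+x'),\qquad O\in SO(3),\quad|s-1|,\ \|O-I\|,\ |t'|,\ |x'|\le\eta .
\]
These maps preserve the form of \eqref{eq:eff}. Let $f^-$ and $h^-$ be the pointwise infima of the transforms of $f$ and $h$ under $\mathcal G$. Then $f^-\le f$ and $h^-\le h$. As $\eta\to0$, we have $f^-\to f$ and $h^-\to h$ locally uniformly in $\cX$. By monotonicity,
\begin{equation}\label{eq:harnack}
U[f^-,h^-]\ \text{lies below every transform of }U\text{ under }\mathcal G .
\end{equation}
We claim that, for each small $\eta$,
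\begin{equation}\label{eq:claim}
U[\vartheta f^-,\vartheta h^-]\lesssim\Theta_*\quad\text{for }t\le\tau .
\end{equation}

In case (H), the translates of any point of the cone cover a cylinder in $\cX$ of size $\simeq\eta$. So \eqref{eq:harnack} and \eqref{eq:cyl} show that $U[f^-,h^-]$ is bounded. It is supported in $\{r\le t\}$, and \eqref{eq:claim} follows.

In case (P), we have $h=0$, $f^-=0$ for $t\le\eta$, and $f^-\lesssim(1+r)^{-p_*}$. For $\eta\le t\le\tau$, the images of $(t,x)$ under $\mathcal G$ cover a cylinder with $S\simeq\eta^2$ and $L\simeq\eta(1+r)$. Hence
\[
U[f^-,0]\lesssim(1+r)^{-k_1},\qquad k_1=\frac{2p}{\sigma-1}.
\]
Here $2/q<k_1<p_*$, because $\sigma>3$. For small $\vartheta_0$, Lemma \ref{lem:eff}(b) gives $U[\vartheta_0f^-,0]\lesssim(1+r)^{-p_*}$. By the logarithmic convexity in Lemma \ref{lem:eff}(a),
\[
U[\vartheta f^-,0]\lesssim(1+r)^{-k}\quad\text{for some }k>k_1 .
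\]
We now insert this bound into the equations, decreasing $k$ slightly if $kq=3$. If $kq<3$, then $V\lesssim(1+r)^{2-kq}$, and $k$ improves to $\min\{p_*,p(kq-2)\}$. Note that $p(kq-2)-k_1=\sigma(k-k_1)$. If $kq>3$, then $V\lesssim(1+r)^{-1}$, and $k$ improves to $p_*$. Since $p_*q>3$, finitely many steps give \eqref{eq:claim}.

Now let $(f',h')=\frac{\vartheta^2}{1-\vartheta}(f-f^-,h-h^-)$. By convexity,
\[
U[\vartheta^2f,\vartheta^2h]\le\vartheta\,U[\vartheta f^-,\vartheta h^-]+(1-\vartheta)\,U[f',h'].
\]
Put $\widetilde\Theta=\Theta_*+\mu_u(\sqrt t+r)^{-3}$ in case (P), and $\widetilde\Theta=\Theta_*$ in case (H). The function $F=2^p(f'+\cD[h'^p])$ satisfies $F\lesssim\widetilde\Theta$ uniformly in $\eta$. It also tends to zero locally uniformly in $\cX$ as $\eta\to0$. In case (H) both facts use that $p\gamma<1$ when $h\ne0$. By Proposition \ref{prop:red}(i) and (ii) for $\cN_*$, we have $\cN_*[F]^\sigma\le\kappa_0\Theta_*$ for small $\eta$.

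Lemma \ref{lem:eff}(b) and \eqref{eq:claim} therefore give $U[\vartheta^2f,\vartheta^2h]\lesssim\widetilde\Theta$ for $t\le\tau$. One more use of the equation gives $U[\vartheta^2f,\vartheta^2h]-\vartheta^2J\lesssim\Theta_*$, as required.

\medskip\noindent\textbf{Case (L).}
Let $0<t_1<t_2<\bar\tau$ and $0<\xi_1<\xi_2<1$. We claim that
\begin{equation}\label{eq:box}
\min_{[t_1,t_2]\times[\xi_1,\xi_2]\times\Sp}z_*\le C(t_2-t_1,\xi_1,\xi_2).
\end{equation}
Over this box $v^0=0$, and $u^0$ is smaller than any power of $T$. Suppose that $u\ge A_0\theta r^{-p}$ there. At step $j=0,1,\dots$ we raise the lower endpoints of the two intervals by $2^{-j-2}$ times their original lengths.

Assume that $u\ge A_j\theta r^{-p}$ on the $j$th box, where $j\le\log\log T$. The retardation inside the box is $o(2^{-j}T)$. So the sources in the discarded range of $\xi$ give
\[
w\gtrsim2^{-j}A_j^q\theta^q\Lambda/r
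\]
on the new range of $\xi$, after half of the time increment. Apply \eqref{eq:low} on balls of radius $\simeq r\gg\sqrt T$, and use $\theta^2T\Lambda^p=1$. On the next box we obtain the same lower bound for $u$, with
\[
A_{j+1}=c\,2^{-j(p+1)}A_j^3 .
\]
If $A_0$ is large, then $A_j\ge\exp(3^j)$. For $j=\lfloor\log\log T\rfloor$ this is at least $T^{1/3}$. But Lemma \ref{lem:crit}, with $L\simeq T^{(1+\xi_2)/2}$ and $S\simeq T$, gives $A_j^2\lesssim\Lambda^p$. This contradiction proves \eqref{eq:box}.

Now $Z_1=\mu_vg+H(t,\xi)$, where $H$ is nondecreasing in both variables and $H(t,1/2)\to\infty$ as $t\to\infty$. By \eqref{eq:fatou} and \eqref{eq:box}, $\bar\tau<\infty$, and $H(t_1,\xi_1)<\infty$ whenever $t_1<\bar\tau$ and $\xi_1<1$. The function $Z_1(t,\xi_1\xi,\omega)$ is then a bounded supersolution of $Z=f_0+\xi_1^p\cT Z$ for $t\le t_1$. Thus $t_1\le\tau(\xi_1^p)$. Letting $\xi_1\to1$ gives $\bar\tau\le\tau_*$.

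\medskip\noindent\textbf{Case (C).}
For large $t$, we have $u^0>0$ on $\{r\le\sqrt t\}$. Suppose that $u\ge At^{-p_*/2}$ on this set for $t_1\le t\le t_2$, where $t_1$ is large and $t_2<T_\e$. The sources in $B(0,\sqrt b/2)$ give
\[
w(b+|y|,y)\gtrsim A^qb^{(3-p_*q)/2}(\sqrt b+|y|)^{-1}\qquad(2t_1\le b\le t_2/2).
\]
In the regular part of $L_D$, integrate over $2t_1\le b\le t/4$ and $|y|\le\sqrt t$. Since $\ac=0$, we get
\[
u\ge z\gtrsim A^\sigma\big(\log(t/t_1)\big)^nt^{-p_*/2}\qquad(r\le\sqrt t,\ Ct_1\le t\le t_2).
\]
So $A$ can be doubled at the cost of increasing $\log t_1$ by $C+CA^{-(\sigma-1)/n}$. Start from $A=A_0\theta$. After $O(|\log\theta|)$ doublings, $A$ exceeds any given constant. The total increase of $\delta\log t_1$ is at most $CA_0^{-(\sigma-1)/n}+o(1)$. On the other hand, Lemma \ref{lem:crit} with $L=\sqrt t$ and $S=t$ gives $A\lesssim1$. Therefore
\[
\min_{[s_1,s_2]\times\{r\le1\}}z_*\lesssim(s_2-s_1)^{-n/(\sigma-1)}\qquad(0<s_1<s_2<\bar\tau).
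\]
Since $Z_1\equiv\infty$ after $\tau_*$, \eqref{eq:fatou} forces $\bar\tau\le\tau_*$.

\medskip
Together with Section \ref{sec:lower}, this proves Theorems \ref{thm:sub} and \ref{thm:crit}. \qed

\section{Blow-up of all solutions to Nakao's problem}\label{sec:john}

\begin{proof}[Proof of Theorem \ref{thm:john}{\rm(i)}]
The hypothesis is $p(\sigma-3)\le2$. Suppose that a nontrivial solution is global.

If $u$ vanished for all large times, then so would $v$, by the first equation. The solution has finite energy and is bounded on bounded time intervals. The backward energy estimate would then show that the data vanish. Hence $u(t_1,y_1)\ne0$ at some point with $t_1>a_0+1$.

Choose a unit vector $\omega_0\perp y_1$. Keeping only the sources near $(t_1,y_1)$ in $L_W$, we find a narrow open circular cone $\Sigma$ around $\omega_0$ and an interval $I\subset(a_0,\infty)$ such that
\[
v(b+|y|,y)=w(b+|y|,y)\gtrsim|y|^{-1}\qquad(b\in I,\ y\in\Sigma,\ |y|\text{ large}).
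\]
Let $L_t=C_0\sqrt{t\log t}$. By \eqref{eq:u0}, we can choose $C_0$ so that $|u^0|\lesssim t^{-p-1}$ for $r\ge L_t$. For a large $b_0$, define
\[
\phi(b)=\inf_y\,(L_b+|y|)\,w(b+|y|,y),\qquad H(t)=1+\int_{b_0}^t\phi(b)^p\,db .
\]
Let $t$ be large, $x\in\Sigma$ and $L_t\le r\le t/4$. In the regular part of $L_D$, integrate over $b\in I\cup[b_0,t/4]$ and $y\in x+(\Sigma\cap B(0,\sqrt t))$. There $K\gtrsim t^{-3/2}$ and $|y|\simeq r$, so $z\gtrsim H(t/4)r^{-p}$. The term $u^0$ is negligible in comparison, and thus
\begin{equation}\label{eq:far}
u(t,x)\gtrsim H(t/4)\,r^{-p}\qquad(x\in\Sigma,\ L_t\le r\le t/4).
\end{equation}
Insert \eqref{eq:far} into $L_W$, using the sources in $\Sigma\cap\{L_{2b}\le r\le2L_{2b}\}$. For large $b$ this gives
\[
\phi(b)^p\gtrsim H(b/8)^\sigma L_b^{p(3-\sigma)}\gtrsim\frac{H(b/8)^\sigma}{b\log b}.
\]
The integral of $1/(b\log b)$ diverges, so $H(t)\to\infty$. Integrating over $[8t,t^2]$ also gives $H(t^2)\gtrsim H(t)^\sigma$. Hence $\log H(t^{2^j})\ge\sigma^j$ for all $j$, once $t$ is large.

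Finally, apply Lemma \ref{lem:crit} with $S=t$ and a ball of radius $L_{5t}$ in $\Sigma$, at distance $\simeq L_{5t}$ from the origin. By \eqref{eq:far},
\[
H(t/4)^{\sigma-1}\lesssim t^{-1}L_t^{p(\sigma-3)}\lesssim\log t .
\]
Thus $\log H(t^{2^j})=O(j)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:john}{\rm(ii)}]
The hypothesis is $\alpha<p/2$. If $p\le3$, then $\ac<0$, and all small data give global solutions by \cite{GK2}. Let $p>3$. Then $\alpha<(p+1)/(p-1)<2$, so we can choose $k$ with
\[
\max\{3,2\alpha\}<k<\min\{p,4\}.
\]
Put $\chi(b)=b^{-p(kq-3)/2}$. The inequality $k>2\alpha$ says exactly that $\int_1^\infty\chi(b)b^{(k-p)/2}db<\infty$. We claim that if $|F|\le\rho^{-p}\chi(a)$ and $m(F)=\iint F$, then
\begin{equation}\label{eq:cancel}
|m(F)|\lesssim1,\qquad|L_D[F]-m(F)G|\lesssim\rho^{-k}\quad\text{on }\Omega .
\end{equation}

Write $\rho'$ for the weight at the source point $(t',y)$. The choice of $k$ gives $\iint|F|\rho'^{\,k-3}\lesssim1$, which proves the first bound. By Lemma \ref{lem:D}, the wave part of $L_D[F]$ is $O(\rho^{-p})$.

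On the set $\rho'\ge\rho/8$ we have $|F|\lesssim\rho^{3-k}\rho'^{\,k-3}|F|$. So Lemma \ref{lem:D}, with exponent $p-k+3>3$, shows that this set contributes $O(\rho^{-k})$ to $L_D[F]$. It contributes $O(\rho^{-k})$ to $m(F)G$ as well, since $G\lesssim\rho^{-3}$.

On the set $\rho'<\rho/8$ we have
\[
|K(t-t',x-y)-G(t,x)|\lesssim\rho'\rho^{-4}\lesssim\rho'^{\,k-3}\rho^{-k}.
\]
For $t'\le t/2$, this follows from \eqref{eq:K} and the mean value theorem. For $t'>t/2$, we have $\sqrt t\lesssim\rho'$ and $|x-y|\simeq r\simeq\rho$, so each kernel is $O(\sqrt t\,\rho^{-4})$. This proves \eqref{eq:cancel}.

Fix $(v_0,v_1)\ne(0,0)$, and fix $\phi\in C_0^\infty$ with $\int\phi=1$. Let $u^\phi$ be the free damped wave with data $(0,\phi)$, so that $u^\phi=G+O(\rho^{-4})$. For small $\eta>0$, define a map on $\{u:\|\rho^ku\|_{L^\infty}\le\eta\}$ by
\[
\Psi(u)=L_D[|v|^p]-m(|v|^p)\,u^\phi,\qquad v=\eta v^0+L_W[|u|^q].
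\]
Lemma \ref{lem:W} gives $|v|^p\lesssim\eta^p\rho^{-p}\chi(a)$. By \eqref{eq:cancel}, $\|\rho^k\Psi(u)\|_{L^\infty}\lesssim\eta^p$. Applied to differences, the same estimates show that $\Psi$ has Lipschitz constant $O(\eta^{p+q-2})$.

Hence $\Psi$ has a fixed point. It is a global solution of \eqref{eq:N} with data $(0,-m\phi,\eta v_0,\eta v_1)$, where $m=\iint|v|^p=O(\eta^p)$.
\end{proof}

\end{document}
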